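\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\ZZ{{\bf Z}}
\def\RR{{\bf R}}
\def\CC{{\bf C}}
\def\PP{{\bf P}}
\def\TT{{\bf T}}
\def\OO{{\cal O}}
\def\KK{{\cal K}}
\def\FF{{\cal F}}
\def\Pol{{\cal P}}
\def\msv{{\cal MSV}}
\def\Fock{{\rm Fock}}
\def\dg{{\rm deg}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\title{A Short Proof of Borisov's Theorem on Vertex Algebras of Toric Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borisov identified the cohomology of the chiral de Rham complex of a generic
Calabi-Yau hypersurface in a smooth toric nef-Fano variety with the BRST
cohomology of a degenerate lattice vertex algebra. We give a short proof of
this theorem, including the products and the topological structure. It rests
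on two facts: the chiral de Rham complex is generated by functions and vector
fields under the de Rham differential, and a BRST complex with exact vacuum
is acyclic. The proof applies to every smooth anticanonical hypersurface in
every smooth toric variety.
\end{abstract}

\section{Introduction}

Malikov, Schechtman and Vaintrob \cite{MSV} attached to a smooth variety $X$
a sheaf of vertex algebras $\msv_X$, the chiral de Rham complex. For a generic
Calabi-Yau hypersurface $X$ in a smooth toric nef-Fano variety with fan
$\Sigma$, Borisov \cite[Theorem 8.3]{B} found an isomorphism of topological
vertex algebras
$$H^*(X,\msv_X)\;\cong\; H^*(\Fock^\Sigma_{M\oplus N},D).$$
The right hand side is built from free fields and two dual lattices $M$ and
$N$. Apart from the fan, the two lattices enter it symmetrically, and this is
the basis of the vertex algebra approach to Mirror Symmetry.

The original proof occupies Sections 2--8 of \cite{B}. Gorbounov and Malikov
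\cite{GM} have given an exposition of its Koszul and free field steps. The
method has been applied to quantum cohomology in \cite{MS}, to a purely even
analog in \cite{AM}, and to $(0,2)$ models in \cite{BK}. To our knowledge, all
these treatments rely on the original argument or adapt it.

Our proof is shorter because of two observations. The first is that the chiral
de Rham complex is generated by functions and contractions with vector fields,
once one may apply the de Rham differential $d$. Any construction that commutes
with $d$ can thus be tested on these classical objects. As a result, we never
check a local isomorphism against a change of coordinates, and we never compute
operator products of the bosonized fields. The algebras of all toric charts
become subalgebras of one Fock space, so neither loop-coherent sheaves nor
localization of Fock spaces is needed.

The second observation concerns the passage from a cone in $N$ to the whole
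lattice. In \cite[Section 8]{B} this is done globally, with one homotopy for
each vertex of the Newton polytope. These homotopies come from a theorem on
regular sequences in semigroup rings \cite{Bloc}, and they require a generic
equation. We make the passage on each toric chart before gluing. There it
follows from the Nullstellensatz, because the equation of $X$, viewed as a
function on the canonical bundle, has no critical points off the zero section.
In consequence Theorem \ref{main} assumes neither genericity nor the nef-Fano
condition.

Several ingredients are taken from \cite{B}: the Koszul differential on the
canonical bundle, the primitives in (\ref{prim}), logarithmic coordinates, the
homotopy for the operators $S_n$, and the computation of a \v{C}ech complex one
lattice point at a time. We prove everything we need about them. The rank one
case of Proposition \ref{screen} is a form of the bosonization of \cite{FMS}.
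For descriptions of the chiral de Rham complex by functions, forms,
contractions and Lie derivatives, see \cite{LL,LM}. The only results on vertex
algebras that we quote are the basic theory in \cite{Kac} and the construction
of the sheaf in \cite{MSV}.

Section 2 recalls that construction and proves two elementary lemmas. Section 3
passes from $X$ to the canonical bundle, and Section 4 from an affine toric
variety to a lattice. Section 5 states and proves the theorem. Section 6
comments on the scope of the method.

\section{Chiral de Rham complex and its generators}

This section fixes conventions and collects the tools used later.

We write $1$ for the vacuum, $\partial$ for the translation operator, $vw$ for
$v_{(-1)}w$, and $[\ ,\ ]$ for the supercommutator. In any vertex algebra
$(\partial v)_{(0)}=0$ and
\begin{equation}\label{der}
[v_{(0)},w_{(k)}]=(v_{(0)}w)_{(k)}.
\end{equation}
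So the kernel of $v_{(0)}$ is a vertex subalgebra. If $v$ is odd and
$D=v_{(0)}$ has square zero, then the cohomology of $D$ is a vertex algebra, on
which the modes of exact elements act by zero. If $Dw=1$, then $w_{(-1)}$ is a
contracting homotopy.

\begin{lem}\label{lead}
{\rm Let $D=D'+D''$ be a differential on $V=\oplus_{l\geq0}V_l$, where $D'$ has
degree $c$ and $D''$ has degree $c-1$. If $(V,D')$ is acyclic, then so is
$(V,D)$.}
\end{lem}

{\em Proof.} The top component $v_l$ of a cocycle $v$ satisfies $D'v_l=0$, so
$v_l=D'w$ with $w\in V_{l-c}$. All components of $v-Dw$ have degree less than
$l$, and we conclude by induction on $l$. \hfill$\Box$

\medskip
A {\it chart} on a smooth variety is an affine open set $U$ with functions
$x_1,\dots,x_r$ whose differentials trivialize the cotangent bundle. On a chart
$$\msv(U)=\OO(U)\otimes\Pol_x,$$
where $\Pol_x$ is the free supercommutative algebra on even variables
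$\partial^{k+1}x_i$, $\partial^ka_i$ and odd variables $\partial^k\varphi_i$,
$\partial^k\psi_i$, with $k\geq0$. If $v$ is one of $x_i,a_i,\varphi_i,\psi_i$,
then $v_{(-k-1)}$ is multiplication by $\partial^kv/k!$. Up to nonzero
constants, the nonnegative modes of these fields are the partial derivatives
in the $x_i$ and in the variables of $\Pol_x$. They are normalized by
$$a_i(z)x_j(w)\sim\frac{\delta_{ij}}{z-w},\qquad
\psi_i(z)\varphi_j(w)\sim\frac{\delta_{ij}}{z-w}.$$
The field of $h\in\OO(U)$ is $h(x(z))$, expanded by Taylor's formula around
$x_{(-1)}$. The elements $x_i,\varphi_i,a_i,\psi_i$ have conformal weights
$0,0,1,1$ and fermion numbers $0,1,0,-1$. The operator $\partial$ raises weight
by one. Put
$$Q_x=\sum a_i\varphi_i,\qquad G=\sum(\partial x_i)\psi_i,\qquad
d=(Q_x)_{(0)},\qquad \iota_\xi=\sum\xi(x_i)\psi_i,$$
where $\xi$ is a vector field. Then $dh=\sum(\partial h/\partial x_i)\varphi_i$
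and $d\psi_i=a_i$.

\begin{theo}\label{msv}
{\rm (\cite[Section 3 and Theorem 4.2]{MSV}) These algebras glue to a sheaf of
vertex algebras, and the same formulas define a sheaf in the holomorphic
setting. Changes of coordinates preserve functions, both gradings, $G$ and all
$\iota_\xi$. Moreover, $Q_{\tilde x}=Q_x-\partial(h^{-1}dh)$, where
$h=\det(\partial\tilde x_i/\partial x_j)$.}
\end{theo}

Thus $d$ is globally defined. A nowhere vanishing volume form, locally written
$\omega=h\,dx_1\wedge\dots\wedge dx_r$, gives a global section
$$Q_\omega=Q_x-\partial(h^{-1}dh).$$
The {\it topological structure} consists of $Q=Q_\omega$, $G$, $J=Q_{(1)}G$ and
$L=Q_{(0)}G$.

\begin{lem}\label{gen}
{\rm Let $U$ be a chart.

(a) As a vertex algebra with the operator $d$, $\msv(U)$ is generated by
$\OO(U)$ and the $\psi_i$.

(b) An automorphism of $\msv(U)$ that preserves both gradings, commutes with
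$d$ and fixes $\OO(U)$ is the identity.}
\end{lem}

{\em Proof.} Part (a) holds because $\varphi_i=dx_i$ and $a_i=d\psi_i$. An
automorphism as in (b) fixes each $\varphi_j$. An element of weight $1$ and
fermion number $-1$ has the form $v=\sum h_j\psi_j$, and it is determined by
the functions $h_j=(\varphi_j)_{(0)}v$. Hence each $\psi_i$ is fixed, and (a)
applies. \hfill$\Box$

\medskip
Products on cohomology are defined as follows. Take a finite ordered open cover
and a presheaf ${\cal A}$ of differential vertex algebras on its intersections.
Let $\check C({\cal A})$ be the total \v{C}ech complex of cochains with strictly
increasing indices. Each operation $(k)$ gives a cup product on it, with the
usual sign rule. A morphism of presheaves respects these products. If it is a
quasi-isomorphism on every intersection, then it is one on $\check C$. This is
Lemma \ref{lead} for the mapping cone, with the \v{C}ech grading reversed.

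Suppose ${\cal A}$ is a sheaf with no higher cohomology on the intersections.
Then $\check C({\cal A})$ computes the hypercohomology ${\bf H}^*({\cal A})$
with its products. Two covers are compared through their union, using Leray's
theorem and Lemma \ref{lead}. For ${\cal A}=\msv_X$ with zero differential,
this is the vertex algebra $H^*(X,\msv_X)$ of \cite{B}. Covers by charts always
qualify. Indeed, intersections of charts are charts, and on a chart $\msv$ is a
direct sum of copies of $\OO$ as a sheaf of vector spaces.

\section{Hypersurfaces and canonical bundles}

Here we replace a hypersurface by a function on a line bundle. No toric
geometry is involved.

Let $\PP$ be a smooth variety of dimension $r\geq1$, and let $\pi:Y\to\PP$ be
its canonical bundle. An anticanonical section is a function $W$ on $Y$ that is
linear on the fibers. Assume that the zero scheme $X\subset\PP$ of the section
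is a smooth divisor. Put
$$\KK=\pi_*\msv_Y,\qquad D_W=(dW)_{(0)}.$$
The modes of functions and of the $\varphi_i$ supercommute, so $D_W^2=0$. Also,
\begin{equation}\label{contr}
D_W\,\iota_\xi=\xi(W).
\end{equation}
The action of $\CC^*$ on the fibers grades $\KK$. We call this grading the
{\it degree}, and $D_W$ has degree one. Let $E$ be the Euler field along the
fibers, and let $\omega$ be a nowhere vanishing volume form of degree one on
$Y$. The iterated residue of $\omega/W$ is a nowhere vanishing volume form on
$X$, which we use to define the topological structure.

\begin{prop}\label{koszul}
{\rm There is an isomorphism ${\bf H}^*(\KK,D_W)\cong H^*(X,\msv_X)$ that
preserves degrees and all products. The sections $Q_\omega$ and
$G-\partial\iota_E$ of $\KK$ are cocycles, and they correspond to $Q$ and $G$
of $X$.}
\end{prop}

{\em Proof.} We can cover $\PP$ by charts $U$, with coordinates
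$x_1,\dots,x_{r-1},y$ and a fiber coordinate $p$, such that $W=py$. Near a
point of $X$ this is the smoothness assumption. Near any other point, rescale
$p$ by a unit to make $dy\neq0$. We have $dW=p\varphi_y+y\varphi_p$. So $D_W$
acts by
$$\psi_p\mapsto y,\qquad\psi_y\mapsto p,\qquad a_p\mapsto-\varphi_y,\qquad
a_y\mapsto-\varphi_p,$$
and it kills functions and the remaining generators.

By (\ref{der}), $D_W$ is an $\OO(U)$-linear derivation of the supercommutative
ring $\KK(U)=\OO(U)[p]\otimes\Pol_{x,y,p}$, and it commutes with $\partial$.
This complex is therefore the tensor product of $\Pol_x$, the complex
$\OO(U)\psi_p\to\OO(U)$ given by multiplication by $y$, and free algebras on
pairs of variables $v,D_Wv$. Each of the latter is the Koszul or de Rham
complex of a line, and has cohomology $\CC$. The K\"unneth formula gives a
bijection
$$\theta:\ \msv_X(X\cap U)=\OO(U)/(y)\otimes\Pol_x\longrightarrow H^*(\KK(U)).$$
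In particular, the cohomology sits in degree zero.

The map $\theta$ preserves the vacuum and intertwines the fields of
$a_i,\varphi_i,\psi_i$. It also intertwines the fields of $h|_X$ and $h$ for
$h\in\OO(U)$. This follows from Taylor's formula, because the modes of the
exact element $y$ act by zero on cohomology. So $\theta$ is an isomorphism of
vertex algebras. Since $\iota_E=p\psi_p$, we have
\begin{equation}\label{prim}
Q_{x,y,p}=Q_x-D_W(a_pa_y),\qquad
G-\partial\iota_E=\sum_{i=1}^{r-1}(\partial x_i)\psi_i
+D_W\big((\partial\psi_p)\psi_y\big).
\end{equation}
The first identity shows that $\theta$ commutes with $d$. The second shows that
it sends $G$ of $X$ to the class of $G-\partial\iota_E$. Write
$\omega=h\,dx_1\wedge\dots\wedge dx_{r-1}\wedge dy\wedge dp$ with
$h\in\OO(U)^*$. The volume form on $X$ is then
$h|_X\,dx_1\wedge\dots\wedge dx_{r-1}$, so $\theta$ sends $Q$ of $X$ to the
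class of $Q_\omega$.

On the overlap of two such charts, $\theta'^{-1}\theta$ preserves weight and
fermion number, commutes with $d$, and fixes functions. It is the identity by
Lemma \ref{gen}(b), so the maps $\theta$ glue.

Let $\KK'\subset\KK$ be the subalgebra spanned by the elements of negative
degree and the cocycles of degree zero. The morphisms
$\KK\leftarrow\KK'\to\msv_X$ are quasi-isomorphisms on all our charts and their
intersections. Applying $\check C$ finishes the proof. \hfill$\Box$

\section{Lattice vertex algebras and affine toric varieties}

In this section we realize the chiral de Rham algebras of all smooth affine
toric varieties with a given torus inside one Fock space.

Let $M$ and $N$ be dual lattices. Give $M\oplus N$ the form
$(m+n,m'+n')=m\cdot n'+m'\cdot n$ and the cocycle $(-1)^{m\cdot n'}$. The
algebra $\Fock_{M\oplus N}$ is the tensor product of the corresponding lattice
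vertex algebra \cite[Section 5.4]{Kac} with free fermions. It is generated by
even elements $m\cdot B$, $n\cdot A$, $e^{m+n}$ and odd elements $m\cdot\Phi$,
$n\cdot\Psi$, with
$$(n\cdot A)(z)(m\cdot B)(w)\sim\frac{m\cdot n}{(z-w)^2},\qquad
(n\cdot\Psi)(z)(m\cdot\Phi)(w)\sim\frac{m\cdot n}{z-w}.$$
The field of $e^{m+n}$ is the vertex operator
$:\!\exp\int(m\cdot B+n\cdot A)\!:$. In particular,
\begin{equation}\label{vert}
\partial e^n=(n\cdot A)e^n,\qquad
e^n(z)\,e^{m+n'}=z^{m\cdot n}\big(e^{m+n+n'}+O(z)\big).
\end{equation}
Expressions such as $A\cdot\Phi$ are sums over dual bases. We put
$d=(A\cdot\Phi)_{(0)}$.

Let $F_n$ be the span of all polynomials in the modes of $A,B,\Phi,\Psi$
applied to the vectors $e^{m+n}$, $m\in M$. This is an $N$-grading of
$\Fock_{M\oplus N}$. For a convex cone $C\subset N_\RR$ we get a subalgebra
$F_C=\oplus_{n\in C\cap N}F_n$.

Let $\TT={\rm Spec}\,\CC[M]$. Its characters are denoted by $t^m$ and its
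invariant vector fields by $\xi_n$, so that $\xi_n(t^m)=(m\cdot n)t^m$. Let
$\omega_0$ be an invariant volume form.

\begin{prop}\label{torus}
{\rm There is a unique isomorphism $\msv(\TT)\cong F_0$ that commutes with $d$
and sends $t^m$ to $e^m$ and $\iota_{\xi_n}$ to $n\cdot\Psi$. It sends $G$ to
$B\cdot\Psi$, and $Q_{t^m\omega_0}$ to $A\cdot\Phi-m\cdot\partial\Phi$.}
\end{prop}

{\em Proof.} Choose dual bases $m_i$ and $n_i$. We work in the stalk of the
holomorphic chiral de Rham complex at the identity of $\TT$. The coordinates
$x_i=t^{m_i}$ show that this stalk contains $\msv(\TT)$.

Now use the coordinates $u_i=\log x_i$. Give the generators
$\partial u_i,a_i,\varphi_i,\psi_i$ of this system the names $m_i\cdot B$,
$n_i\cdot A$, $m_i\cdot\Phi$, $n_i\cdot\Psi$. Their modes act on the subspace
$\CC[M]\otimes\Pol_u$ of the stalk just as they do on $F_0$. Since $t^m$ is the
exponential of a linear function of $u$, Taylor's formula gives
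$$t^m(z)=t^m\exp\Big(-\sum_{k\neq0}(m\cdot B)_{(k)}\frac{z^{-k}}k\Big),$$
which is the vertex operator of $e^m$ on $F_0$. So $\CC[M]\otimes\Pol_u$ is a
copy of the vertex algebra $F_0$. In it $\iota_{\xi_n}=n\cdot\Psi$,
$Q_u=A\cdot\Phi$ and $G=B\cdot\Psi$.

Both $F_0$ and $\msv(\TT)$ equal the smallest $d$-stable subalgebra of the
stalk that contains all $t^m$ and $\iota_{\xi_n}$. For $F_0$ this follows from
$$m\cdot B=t^{-m}\partial t^m,\qquad m\cdot\Phi=t^{-m}dt^m,\qquad
n\cdot A=d(n\cdot\Psi).$$
For $\msv(\TT)$ it follows from Lemma \ref{gen}(a), because
$\psi_i=x_i^{-1}\iota_{\xi_{n_i}}$ in the coordinates $x_i$. This proves
existence and uniqueness. Finally,
$Q_{t^m\omega_0}=Q_u-\partial(t^{-m}dt^m)$ by definition. \hfill$\Box$

\medskip
From now on we identify $\msv(\TT)$ with $F_0$. For $n\in N$ put
$$S_n=\big((n\cdot\Psi)e^n\big)_{(0)}.$$
The elements $(n\cdot\Psi)e^n$ have nonsingular operator products with each
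other, so $[S_n,S_{n'}]=0$ for all $n,n'$.

\begin{prop}\label{screen}
{\rm Let $C$ be the cone spanned by a part $n_1,\dots,n_k$ of a basis of $N$,
and let $Y_C\supset\TT$ be its affine toric variety. Each $S_{n_i}$ kills
$\msv(Y_C)\subset F_0$. For any nonzero numbers $g_i$, the inclusion
$$(\msv(Y_C),0)\subset\Big(F_C,\sum_{i=1}^kg_iS_{n_i}\Big)$$
is a quasi-isomorphism.}
\end{prop}

{\em Proof.} The basis splits this inclusion into a tensor product of
inclusions of rank one. The factors with $i>k$ are equalities by Proposition
\ref{torus}. By the K\"unneth formula we may assume that $N=\ZZ n$, $M=\ZZ m$,
$m\cdot n=1$ and $C=\RR_{\geq0}n$. Then $Y_C=\CC$, $x=e^m$ and
$\psi=\Psi e^{-m}$. Write $S=S_n$. We have $\Psi(z)\Psi=O(z)$ and
$\Psi(z)\Phi=z^{-1}+O(1)$, so (\ref{vert}) gives
$$S(\Phi e^{-n})=1,\qquad Sx=0,\qquad S\psi=0,\qquad
S(x^{-1})=\Psi e^{n-m}\neq0.$$
The first equality provides a contracting homotopy on $\Fock_{M\oplus N}$ that
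maps $F_{jn}$ to $F_{(j-1)n}$. So the cohomology of $F_C$ is the kernel $Z$ of
$S$ on $F_0$.

Since $d(\Psi e^n)=Ae^n=\partial e^n$, formula (\ref{der}) gives $[d,S]=0$.
Thus $Z$ is a $d$-stable subalgebra containing $x$ and $\psi$. By Lemma
\ref{gen}(a),
$$\CC[x]\otimes\Pol_x\subseteq Z\subseteq\CC[x,x^{-1}]\otimes\Pol_x.$$
If the first inclusion were strict, $Z$ would contain a nonzero element of
$x^{-1}\CC[x^{-1}]\otimes\Pol_x$. The modes of $x,a,\varphi,\psi$ preserve $Z$.
Differentiating in the variables of $\Pol_x$, we would get a nonzero element of
$Z\cap x^{-1}\CC[x^{-1}]$. Multiplying by a power of $x$ and subtracting a
polynomial, we would get $x^{-1}\in Z$. This contradicts $S(x^{-1})\neq0$.
\hfill$\Box$

\section{Hypersurfaces in smooth toric varieties}

We can now define Borisov's complex and calculate its cohomology, first on one
toric chart and then globally.

Let $\PP$ be a smooth toric variety of dimension $r\geq1$, with fan $\Sigma$ in
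a lattice $N_1$. Let $M_1$ be the dual lattice. Put $N=N_1\oplus\ZZ$ and
$M=M_1\oplus\ZZ$, with $\dg^*=(0,1)\in N$ and $\dg=(0,1)\in M$. Let $\Delta^*$
consist of $\dg^*$ and the points $(v,1)$, where $v$ runs over the primitive
generators of the rays of $\Sigma$. Let $\Delta$ be the set of $m\in M$ that
are nonnegative on $\Delta^*$ and satisfy $m\cdot\dg^*=1$. When $\PP$ is
nef-Fano, these are the sets of lattice points of two dual reflexive polytopes.

For $\sigma\in\Sigma$ let $\PP_\sigma\subset\PP$ be its affine chart, and put
$\tilde\sigma=\sigma\times\RR\subset N_\RR$. The canonical bundle $Y$ is toric.
Its part over $\PP_\sigma$ is $Y_C$, where $C$ is spanned by
$\Delta^*\cap\tilde\sigma$. An anticanonical section is a finite sum
$W=\sum_{m\in\Delta}f_mt^m$. {\it We assume only that it defines a smooth
divisor $X\subset\PP$.} We also fix arbitrary nonzero numbers $g_n$,
$n\in\Delta^*$.

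Let $\tau$ be a face of $\sigma$. A sum of two points of $\tilde\sigma$ lies in
$\tilde\tau$ exactly when both points do. So the projection
$F_{\tilde\sigma}\to F_{\tilde\tau}$ is a homomorphism, and
$\FF(\PP_\sigma)=F_{\tilde\sigma}$ is a presheaf of vertex algebras on the
toric charts.

\begin{dfn}
{\rm (\cite{B}) The space $\Fock^\Sigma_{M\oplus N}$ is the sum of the $F_n$
with $n$ in some $\tilde\sigma$. For complete $\PP$ this includes all $n\in N$.
The products of $F_n$ with $F_{n'}$ are the usual ones if $n$ and $n'$ lie in a
common $\tilde\sigma$, and are zero otherwise. Equivalently, this is the vertex
algebra of compatible families of sections of $\FF$. The BRST operator is
$$D=\Big(\sum_{m\in\Delta}f_m(m\cdot\Phi)e^m+
\sum_{n\in\Delta^*}g_n(n\cdot\Psi)e^n\Big)_{(0)}.$$
Vectors built on $e^{m+n}$ have degree $m\cdot\dg^*+\dg\cdot n$.}
\end{dfn}

On $F_0$ this degree agrees with that of Section 3, since scaling the fibers by
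$\lambda$ multiplies $t^m$ by $\lambda^{m\cdot\dg^*}$ and fixes
$A,B,\Phi,\Psi$. The first sum in $D$ is $dW$. Hence $D$ is induced by the
operators
$$D_\sigma=D_W+\sum_{n\in\Delta^*\cap\tilde\sigma}g_nS_n$$
of degree one on $F_{\tilde\sigma}$, which commute with the projections.

\begin{prop}\label{local}
{\rm For every $\sigma\in\Sigma$ we have $D_\sigma^2=0$, and the inclusion
$\KK(\PP_\sigma)\subset F_0\subset F_{\tilde\sigma}$ is a quasi-isomorphism
$$(\KK(\PP_\sigma),D_W)\longrightarrow(F_{\tilde\sigma},D_\sigma).$$}
\end{prop}

{\em Proof.} Let $n_0=\dg^*,n_1,\dots,n_k$ be the points of
$\Delta^*\cap\tilde\sigma$, and let $C$ be the cone they span. Extend them to a
basis of $N$, with dual basis $m_0,\dots,m_r$. Then $\tilde\sigma=C+\RR n_0$,
and $C$ is the part of $\tilde\sigma$ where $m_0\geq0$.

By Proposition \ref{screen}, $S_{n_0},\dots,S_{n_k}$ kill
$\KK(\PP_\sigma)=\msv(Y_C)$. In particular they kill $dW$, so they anticommute
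with $D_W$. Hence $D_\sigma^2=0$, and we have subcomplexes
$$\KK(\PP_\sigma)\subset F_C\subset F_{\tilde\sigma}.$$
We show that both quotients are acyclic.

Grade $F_C/\KK(\PP_\sigma)$ by $l=\dg\cdot n\geq0$. The operator
$\sum g_{n_i}S_{n_i}$ raises $l$ by one and is acyclic by Proposition
\ref{screen}, while $D_W$ preserves $l$. So Lemma \ref{lead} applies.

For the second quotient, consider the complement of the zero section in $Y_C$.
It is the affine toric variety $Y_{C'}$, where $C'$ is spanned by
$n_1,\dots,n_k$. Write $W=py$ with $p=t^{m_0}$ and $y\in\OO(\PP_\sigma)$. On
$Y_{C'}$ the form $dW=y\,dp+p\,dy$ has no zeros, because $p\neq0$ there and $X$
is smooth. By the Nullstellensatz there is a regular vector field $\xi$ on
$Y_{C'}$ with $\xi(W)=1$. Proposition \ref{screen} for $C'$ shows that
$S_{n_1},\dots,S_{n_k}$ kill $\iota_\xi$. By (\ref{contr}), the differential
$D'=D_\sigma-g_{n_0}S_{n_0}$ therefore satisfies
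$$D'\iota_\xi=1.$$
Grade $F_{\tilde\sigma}/F_C$ by $l=-m_0\cdot n>0$. The homotopy
$(\iota_\xi)_{(-1)}$ preserves every $F_n$, so $D'$ is acyclic on this
quotient. Since $D'$ preserves $l$ and $S_{n_0}$ lowers it by one, Lemma
\ref{lead} applies again. \hfill$\Box$

\begin{theo}\label{main}
{\rm Let $X$ be a smooth anticanonical hypersurface, with coefficients $f_m$,
in a smooth toric variety with fan $\Sigma$. For any nonzero numbers $g_n$
there is an isomorphism of graded vertex algebras
$$H^*(X,\msv_X)\cong H^*(\Fock^\Sigma_{M\oplus N},D).$$
It takes the topological structure of $X$ to the classes of
\begin{align*}
Q&=A\cdot\Phi-\dg\cdot\partial\Phi, &
J&=\Phi\cdot\Psi+\dg\cdot B-\dg^*\cdot A,\\
G&=B\cdot\Psi-\dg^*\cdot\partial\Psi, &
L&=B\cdot A+\partial\Phi\cdot\Psi-\dg^*\cdot\partial A.
\end{align*}}
\end{theo}

{\em Proof.} Cover $\PP$ by the charts of the maximal cones. The inclusions of
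Proposition \ref{local} commute with restrictions, since they all land in
$F_0$, where the projections act as the identity. We obtain maps of complexes
$$\check C(\KK)\longrightarrow\check C(\FF)\longleftarrow
\Fock^\Sigma_{M\oplus N}$$
that preserve degrees and all products. The left map is a quasi-isomorphism by
Proposition \ref{local}.

With the \v{C}ech differential alone, $\check C(\FF)$ splits as a direct sum
over $n$. The summand for $n$ is $F_n$ tensored with the cochain complex of a
simplex, whose vertices are the maximal cones $\sigma$ with
$n\in\tilde\sigma$. The right map is the inclusion of constant $0$-cochains. So
its cokernel is acyclic for the \v{C}ech differential, and hence for the total
differential by Lemma \ref{lead}. Together with Proposition \ref{koszul}, this
gives the isomorphism.

The form $\omega=t^{\dg}\omega_0$ is regular, nowhere vanishing and of degree
one on $Y$, because $\dg\cdot n=1$ for all $n\in\Delta^*$. The Euler field is
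$E=\xi_{\dg^*}$. By Proposition \ref{torus}, the two global cocycles in
Proposition \ref{koszul} are exactly the elements $Q,G\in F_0$ of the statement.
Both maps above send these elements to the same constant $0$-cochains, so they
represent $Q$ and $G$ of $X$. Finally, Wick's theorem for the free fields
$A,B,\Phi,\Psi$ gives
$$Q(z)G(w)\sim\frac{r-1}{(z-w)^3}+\frac{J(w)}{(z-w)^2}+\frac{L(w)}{z-w}$$
with $J$ and $L$ as stated. This identifies $Q_{(1)}G$ and $Q_{(0)}G$.
\hfill$\Box$

\medskip
When $\PP$ is nef-Fano and $f$ is generic, this is \cite[Theorem 8.3]{B}.

\section{Concluding remarks}

We end with three comments on what the argument uses and where it stops.

\smallskip
\noindent$\bullet$ Smoothness of $X$ enters twice: in the coordinates of
Proposition \ref{koszul}, and in the vector field of Proposition \ref{local}.
The position of $X$ relative to the torus orbits plays no role.

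\smallskip
\noindent$\bullet$ Our passage to the whole lattice is local on the fan. It
does not apply to the undegenerated algebra $\Fock_{M\oplus N}$ of Borisov's
Master Family, whose projections to the $F_{\tilde\sigma}$ are not
homomorphisms. For that algebra the global homotopies of \cite[Section 8]{B}
remain the natural tool.

\smallskip
\noindent$\bullet$ For singular toric varieties, twisted sectors appear in the
analog of Proposition \ref{screen}. We make no claim about the questions raised
in that setting in \cite[Sections 9 and 10]{B}.

\end{document}
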